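\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ukh}{\underline{Kh}}

\begin{document}

\title[Extremal Khovanov homology by counting circles]{Extremal Khovanov homology of Turaev genus one links by counting circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dasbach and Lowrance showed that a non-split $A$-adequate or $A$-almost alternating link has Khovanov homology $\Z$ in its lowest quantum grading, and they located the diagonal containing this group. We give a short proof that treats both classes at once: resolve every crossing but one, and count circles. The proof needs neither an induction over almost alternating diagrams nor Lee's spectral sequence. We also give a direct proof of the diagrammatic step that carries the result to all links of Turaev genus one.
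\end{abstract}

\maketitle

\section{Introduction}

\subsection{Turaev genus one and almost alternating links}
Choosing the $A$- or $B$-resolution at each crossing of a link diagram $D\subset S^2$ produces a collection of circles called a \emph{state}. Its \emph{state graph} has a vertex for each circle and an edge for each crossing, joining the circles that contain the two arcs of the resolution. Write $s_A(D)$ and $s_B(D)$ for the numbers of circles in the all-$A$ and all-$B$ states. Following Lickorish and Thistlethwaite \cite{LT}, we call $D$ \emph{$A$-adequate} or \emph{$B$-adequate} when the corresponding state graph has no loops. A connected diagram with $c(D)$ crossings has \emph{Turaev genus}
\[
g_T(D)=\tfrac12\bigl(2+c(D)-s_A(D)-s_B(D)\bigr),
\]
and the Turaev genus of a non-split link is the least value over its diagrams. It vanishes exactly for alternating links \cite{Turaev}.

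Almost alternating diagrams were introduced by Adams et al.\ \cite{Adams}. Such a diagram becomes alternating when one crossing $e$, the \emph{dealternator}, is changed. Give it the checkerboard coloring in which the regions $u_1,u_2$ joined by the $A$-resolution of $e$ are white, and let $v_1,v_2$ be the black regions at $e$.

\begin{definition}[\cite{DL20}]\label{def:aa}
The diagram is \emph{$A$-almost alternating} if
\begin{itemize}
\item[(1)] $u_1\ne u_2$ and $v_1\ne v_2$,
\item[(2)] no crossing other than $e$ meets both $u_1$ and $u_2$, or both $v_1$ and $v_2$, and
\item[(3)] no third white region shares a crossing with $u_1$ and a crossing with $u_2$.
\end{itemize}
It is \emph{$A$-Turaev genus one} if it has Turaev genus one and is $A$-adequate or $A$-almost alternating; the diagram here may be any $A$-adequate one. Mirror images of these diagrams are \emph{$B$-almost alternating} and \emph{$B$-Turaev genus one}. A link has any of the properties above if one of its diagrams does.
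\end{definition}

\subsection{Extremal Khovanov homology}
Let $Kh^{i,j}(L)$ be the integral Khovanov homology of $L$ in homological grading $i$ and quantum grading $j$. We say that this group lies on the \emph{diagonal} $2i-j$. Let $j_{\min}(L)$ and $j_{\max}(L)$ be the extreme quantum gradings of the nonzero groups, and let $\delta_{\min}(L)$ and $\delta_{\max}(L)$ be their extreme diagonals. Our purpose is to give a simpler proof of the main theorem of \cite{DL20} and of its corollary.

\begin{theorem}[Dasbach, Lowrance]\label{thm:main}
Let $L$ be a non-split link.
\begin{enumerate}
\item If $L$ is $A$-adequate, $A$-almost alternating, or $A$-Turaev genus one, then for some $i_0$,
\[
Kh^{*,j_{\min}(L)}(L)=Kh^{i_0,j_{\min}(L)}(L)\cong\Z
\quad\text{and}\quad 2i_0-j_{\min}(L)=\delta_{\min}(L)+2.
\]
\item If $L$ is $B$-adequate, $B$-almost alternating, or $B$-Turaev genus one, then for some $i_0$,
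\[
Kh^{*,j_{\max}(L)}(L)=Kh^{i_0,j_{\max}(L)}(L)\cong\Z
\quad\text{and}\quad 2i_0-j_{\max}(L)=\delta_{\max}(L)-2.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Dasbach, Lowrance]\label{cor:main}
For a non-split link $L$ of Turaev genus one, at least one of $Kh^{*,j_{\min}(L)}(L)$ and $Kh^{*,j_{\max}(L)}(L)$ is isomorphic to $\Z$.
\end{corollary}

Khovanov \cite{Patterns} computed the extremal group in the adequate case. For almost alternating diagrams, the proof in \cite{DL20} resolves one crossing at a time while staying within the class of $A$-almost alternating diagrams. One must then classify the diagrams at which this induction stops and isotope them to alternating ones. The diagonal is found using a bound from \cite{DL11} and the spectral sequence of Lee and Rasmussen \cite{Lee,Ras}. Beldon et al.\ \cite{BDLMV} build on the theorem to study the next quantum grading. The grading in which the extremal group of an almost alternating diagram appears is the ``almost-extreme'' grading studied in \cite{PS,CS}. We use none of these results.

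Our proof resolves all crossings except the dealternator at the same time. Every resulting diagram has one crossing, so its homology is known, and a count of circles shows that only one of them reaches the extremal grading. The count uses just the following property.

\begin{definition}\label{def:adm}
For a crossing $e$ of $D$, let $\Gamma(D,e)$ be the graph of the state with a $B$-resolution at $e$ and $A$-resolutions elsewhere. The diagram $D$ is \emph{admissible at $e$} if $\Gamma(D,e)$ has no loops and $e$ lies on no cycle of length two or three.
\end{definition}

\begin{theorem}\label{thm:adm}
If a non-split link has an admissible diagram, then it satisfies the conclusion of Theorem~\ref{thm:main}(1), and its mirror image satisfies the conclusion of Theorem~\ref{thm:main}(2).
\end{theorem}

The count extends the classical one for adequate diagrams \cite{LT,Patterns}. The idea of resolving only as far as kinked trivial diagrams comes from the spanning tree models of Champanerkar and Kofman \cite{CK} and Wehrli \cite{Wehrli}.

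Section~\ref{sec:background} lists the basic facts about Khovanov homology that we need. Section~\ref{sec:diagrams} finds admissible diagrams, Section~\ref{sec:extremal} computes their extremal homology, and Section~\ref{sec:examples} gives two examples. The whole proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:adm} and Section~\ref{sec:extremal}. Section~\ref{sec:genusone} is needed only for Corollary~\ref{cor:main}.

\section{Khovanov homology background}\label{sec:background}

The material in this section is standard \cite{Khovanov,Patterns}. The complex $CKh(D)$ is freely generated by states whose circles are labeled $1$ or $x$. The grading $i$ of a generator is its number of $B$-resolutions, and $j=i+\#\{\text{labels }1\}-\#\{\text{labels }x\}$. All values of $j$ have the same parity. The differential is a signed sum over the ways to switch one $A$-resolution to a $B$-resolution. A merge of circles acts by multiplication in $\Z[x]/(x^2)$, and a split acts by $1\mapsto 1\otimes x+x\otimes 1$, $x\mapsto x\otimes x$.

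Denote the homology by $\ukh(D)$. If $D$ represents $L$ and has $c_+$ positive and $c_-$ negative crossings, then
\begin{equation}\label{eq:shift}
Kh^{i,j}(L)=\ukh^{\,i+c_-,\;j-c_++2c_-}(D).
\end{equation}
The conclusions of Theorem~\ref{thm:main} are unaffected by grading shifts, so we may work with $\ukh(D)$.

\subsection*{Kinks}
By \eqref{eq:shift}, adding a positive kink shifts $\ukh(D)$ by $(0,-1)$, and adding a negative kink shifts it by $(1,2)$. The small circle of the kink is cut off by the $A$-resolution in the first case and by the $B$-resolution in the second.

Suppose that $D$ has exactly one crossing and that its $B$-resolution has $m$ circles. If the two arcs of that resolution lie on different circles, then $D$ is an unlink of $m-1$ components with a negative kink. Otherwise it is an unlink of $m$ components with a positive kink. The lowest quantum grading of a $k$-component unlink consists of one $\Z$ in bigrading $(0,-k)$. Thus the lowest quantum grading of $\ukh(D)$ consists of one $\Z$, in bigrading
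\begin{equation}\label{eq:one}
\begin{cases}
(1,\;3-m)&\text{if the two arcs lie on different circles,}\\
(0,\;-1-m)&\text{if they lie on the same circle.}
\end{cases}
\end{equation}

\subsection*{Two exact sequences}
The resolutions $D_A$ and $D_B$ of a crossing of $D$ fit into an exact sequence
\begin{equation}\label{eq:skein}
\ukh^{i-1,j}(D_A)\to\ukh^{i-1,j-1}(D_B)\to\ukh^{i,j}(D)\to\ukh^{i,j}(D_A).
\end{equation}
Next, fix a basepoint on $D$. Multiplying the label of the marked circle by $x$ is a chain map that lowers $j$ by two. Its kernel and image are the same subcomplex, the reduced complex. Writing $K$ for the homology of this subcomplex, with the inherited gradings, we obtain an exact sequence
\begin{equation}\label{eq:reduced}
K^{i-1,j-2}\to K^{i,j}\to\ukh^{i,j}(D)\to K^{i,j-2}\to K^{i+1,j}.
\end{equation}

\subsection*{Mirror images}
The mirror image $\overline L$ has the dual complex, so
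\begin{equation}\label{eq:mirror}
Kh^{i,j}(\overline L)\cong\operatorname{Free}Kh^{-i,-j}(L)\oplus\operatorname{Tor}Kh^{1-i,-j}(L).
\end{equation}

\section{Turaev genus one and almost alternating links}\label{sec:diagrams}

The \emph{checkerboard graph} of a connected, checkerboard colored diagram has the white regions as vertices and the crossings as edges. Exchanging the colors gives the dual plane graph. Loops and bridges are the nugatory crossings. Note that every diagram of a non-split link is connected.

\subsection{Adequate and almost alternating diagrams}

\begin{lemma}\label{lem:adm}
A non-split link that is $A$-adequate or $A$-almost alternating has an admissible diagram.
\end{lemma}

\begin{proof}
Add a negative kink $e$ to an $A$-adequate diagram, and call the result $D$. Then $\Gamma(D,e)$ is the original all-$A$ state graph with a pendant edge $e$ attached, so $D$ is admissible at $e$.

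Now let $D$ be $A$-almost alternating with dealternator $e$. The circles of the state in Definition~\ref{def:adm} bound the white regions, so $\Gamma(D,e)$ is the checkerboard graph. Conditions (1), (2), and (3) of Definition~\ref{def:aa} exclude cycles through $e$ of length one, two, and three. Any loop is a nugatory crossing, which we untwist by turning over the side not containing $e$. This deletes the loop and leaves the abstract graph otherwise unchanged. Once all loops are gone, the diagram is admissible.
\end{proof}

\subsection{Diagrams of Turaev genus one}\label{sec:genusone}
In \cite{DL20}, the passage to Corollary~\ref{cor:main} uses the classification of Turaev genus one diagrams \cite{AL,Kim}, a theorem of Kim \cite{Kim}, and a case-by-case series of isotopies. We replace these by Proposition~\ref{prop:genusone}. Steps 1 and 2 of its proof essentially recover Kim's theorem. The move in Step 3 is a form of the untongue move of \cite{Tsukamoto} and of an isotopy used in \cite{DL18,DL20}.

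Let $G$ be the checkerboard graph of a connected diagram $D$, with vertex set $V$. An edge has \emph{type $A$} if its $A$-resolution joins the white regions, and \emph{type $B$} otherwise. Let $E_A$ and $E_B$ be the sets of edges of each type. Exchanging the colors reverses all types. For an edge $f$, let $\partial f\in\mathbb F_2^V$ be the sum of its ends. For a set $S$ of edges, let $\langle S\rangle$ be the span of the vectors $\partial f$ with $f\in S$.

The state that joins white regions exactly at $S$ bounds a neighborhood of the spanning subgraph with edge set $S$. By Euler's formula it has
\begin{equation}\label{eq:circles}
|V|+|S|-2\dim\langle S\rangle
\end{equation}
circles. Apply this to $E_A$ and $E_B$. Since all the edges together span a space of dimension $|V|-1$, we get
\begin{equation}\label{eq:genus}
g_T(D)=\dim W,\qquad\text{where } W=\langle E_A\rangle\cap\langle E_B\rangle.
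\end{equation}
This is closely related to the spanning tree descriptions of $g_T(D)$ in \cite{CKS,DL11}.

We use the usual translation of diagram moves to $G$.
\begin{itemize}
\item A flype carries an edge across a tangle that is in series or in parallel with it. It preserves types, $s_A$, and $s_B$.
\item A Reidemeister 2 move removes two edges of different types that bound a face or meet at a bivalent vertex.
\item A Reidemeister 3 move applies to a triangular face whose sides are not all of one type. It replaces the sides by a new vertex joined to the three corners. The new edge at a corner differs in type from the side opposite that corner.
\end{itemize}

\begin{proposition}\label{prop:genusone}
If a non-split link $L$ has a diagram $D$ with $g_T(D)\le1$, then $L$ or $\overline L$ has an admissible diagram.
\end{proposition}

\begin{proof}
We induct on $c(D)$. By Lemma~\ref{lem:adm}, we may assume that $L$ is neither $A$-adequate nor $B$-adequate. In particular $c(D)\ge2$.

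\emph{Step 1: two reductions.}
Suppose that $D$ is a connected sum of two diagrams with fewer crossings. Since $g_T$ adds under this operation, one summand has Turaev genus zero. It represents an alternating link, whose reduced alternating diagram is both $A$- and $B$-adequate. By induction, after mirroring $L$ if necessary, the link represented by the other summand has an admissible diagram. The connected sum of these two new diagrams is admissible, since its state graph is a one-vertex union. So assume that $D$ is not such a sum. Then $G$ and its dual are nonseparable: there are no loops, any two edges lie on a common cycle, and every face is bounded by a cycle.

Suppose that $G$ or its dual has parallel edges of different types. A flype makes them bound a face, and a Reidemeister 2 move deletes them. Deleting edges cannot enlarge $W$, so induction applies. We therefore assume there are no such pairs.

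\emph{Step 2: one edge differs in type from all the others.}
Let $f$ be a loop of the all-$A$ state graph and $g$ a loop of the all-$B$ state graph. Choose the coloring so that $f\in E_B$. Switching $f$ in the all-$A$ state increases the number of circles, so $\partial f\in\langle E_A\rangle$ by \eqref{eq:circles}. Hence $W=\{0,\partial f\}$. If $g$ had type $A$, the same reasoning would give $\partial g\in W$, making $g$ parallel to $f$. So $g\in E_B$, and now \eqref{eq:circles} shows that removing $g$ from $E_B$ lowers the dimension of the span. Thus $g$ belongs to no subset of $E_B$ whose vectors sum to zero.

Take any $h\in E_B$ and a cycle $Z$ through $g$ and $h$. The sums of the vectors of $Z\cap E_B$ and of $Z\cap E_A$ are equal, so they lie in $W$. They are nonzero because $g\in Z\cap E_B$, so they equal $\partial f$. The symmetric difference of $Z\cap E_B$ and $\{f\}$ therefore sums to zero. It must omit $g$, so $f=g$. It is then a proper subset of a cycle with sum zero, and so is empty. Hence $h=f$, and $E_B$ consists of a single edge. Call this edge $e$, and free the letters $f,g,h$ for reuse.

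\emph{Step 3: removing a triangle.}
The graphs $\Gamma(D,e)$ and $\Gamma(\overline D,e)$ are now the two checkerboard graphs of $D$. By Step 1, neither has a loop or an edge parallel to $e$. So we are done unless $e$ lies on a triangle $\{e,f,g\}$ of $G$ and also on a triangle of the dual. The dual triangle is an edge cut of $G$. A cut and a cycle share an even number of edges, so we may write the cut as $\{e,f,h\}$ with $h\ne g$. Let $u$ be the common end of $e$ and $f$.

The dual triangle is a closed curve crossing $e$, $f$, and $h$. The face it traverses between $e$ and $f$ is bounded by a cycle, so the curve can be redrawn to pass through $u$ instead of crossing $e$ and $f$. Thus the side of the cut containing $u$ is a tangle in series with $h$. Flyping $h$ across it makes $u$ trivalent, with edges $e,f,h$. The part of the graph on the side of the triangle away from $h$ is now a tangle in parallel with $g$. Flyping $g$ across it makes the triangle a face.

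A Reidemeister 3 move replaces this face by a vertex joined to the two ends of $e$ by edges of type $B$, and to the third corner by an edge of type $A$. Now $u$ is bivalent, with one edge of each type, and a Reidemeister 2 move removes both. The resulting diagram has $c(D)-2$ crossings, exactly one of type $B$. Its Turaev genus is at most one by \eqref{eq:genus}, and induction finishes the proof.
\end{proof}

\section{Extremal Khovanov homology}\label{sec:extremal}

\subsection{The lowest quantum grading}

\begin{proposition}\label{prop:lowest}
If $D$ is admissible at a crossing $e$, then the lowest quantum grading of $\ukh(D)$ consists of one $\Z$, in bigrading $(1,\,2-s_A(D))$.
\end{proposition}

\begin{proof}
Let $\Gamma=\Gamma(D,e)$ have $n$ vertices. Since $e$ is not a loop, $n=s_A(D)+1$. For a set $\sigma$ of crossings other than $e$, let $D_\sigma$ be the one-crossing diagram obtained by keeping $e$, taking $B$-resolutions on $\sigma$, and taking $A$-resolutions elsewhere. Filter $CKh(D)$ by $|\sigma|$. The associated graded complex is the direct sum of the complexes $CKh(D_\sigma)$, each with both gradings raised by $|\sigma|$.

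By \eqref{eq:one}, the homology of the piece $\sigma=\emptyset$ begins with one $\Z$ in bigrading $(1,3-n)$. It therefore suffices to show that every other piece has no homology in quantum gradings below $5-n$.

Let $n_\sigma$ be the number of circles in the $B$-resolution of $D_\sigma$. This state is obtained from the $n$ circles of $\Gamma$ by switching the crossings of $\sigma$. Suppose that $\sigma$ contains a path of $\Gamma$ with $k$ edges, and switch those edges first. Each of them merges two circles, and each remaining switch adds at most one circle. Hence
\begin{equation}\label{eq:count}
|\sigma|-n_\sigma\ \ge\ 2k-n.
\end{equation}

Let $\sigma\neq\emptyset$, and consider the two arcs at $e$ in this state. If they lie on different circles, we take $k=1$, as we may because $\Gamma$ has no loops. By \eqref{eq:one} and \eqref{eq:count}, the homology of the piece begins in quantum grading
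\[
|\sigma|+3-n_\sigma\ \ge\ 5-n.
\]
If they lie on the same circle, then $\sigma$ contains a path between the ends of $e$, since switching $\sigma$ never connects circles in different components of the spanning subgraph $\sigma$. By admissibility this path has $k\ge3$ edges. The homology of the piece then begins in quantum grading
\[
|\sigma|-1-n_\sigma\ \ge\ 5-n.\qedhere
\]
\end{proof}

\subsection{The lowest diagonal}
The next two lemmas are known in substance. The first is the usual width bound \cite{CKS,DL11}. The second is a form of the comparison between reduced and unreduced homology in \cite{Patterns,Lowrance}, and it takes the place of Lee's spectral sequence. We prove both.

\begin{lemma}\label{lem:bound}
If $D$ is connected, then $\ukh(D)$ is zero on the diagonals below $s_A(D)-2$ and is free on the diagonal $s_A(D)-2$.
\end{lemma}

\begin{proof}
We induct on the number of crossings. The claim holds for a circle. A positive kink raises both $s_A$ and the diagonal grading by one, and a negative kink changes neither. So assume that $D$ has crossings but no kinks. Some crossing is then not nugatory, for otherwise the checkerboard graph would be a tree with loops attached, and a leaf or an empty loop would be a kink. Both resolutions at this crossing are connected, with $s_A(D_A)=s_A(D)$ and $s_A(D_B)\ge s_A(D)-1$.

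Apply the inductive hypothesis to \eqref{eq:skein}. If $2i-j<s_A(D)-2$, the second and fourth groups vanish. If $2i-j=s_A(D)-2$, they are free and the first group vanishes. So $\ukh^{i,j}(D)$ is zero in the first case and free in the second.
\end{proof}

\begin{lemma}\label{lem:drop}
Let $j_0$ be the lowest quantum grading of $\ukh(D)$, and suppose that $\ukh^{i_0,j_0}(D)\ne0$. Then $\ukh(D)$ is nonzero on the diagonal $2i_0-j_0-2$.
\end{lemma}

\begin{proof}
By \eqref{eq:reduced}, $K$ is nonzero, and it agrees with $\ukh(D)$ in all quantum gradings up to and including its own lowest one. Hence $K^{i_0,j_0}\ne0$. Among the nonzero groups $K^{i,j}$ on the diagonal $2i_0-j_0$, take the one with $i$ largest. The exact sequence
\[
\ukh^{i,j+2}(D)\to K^{i,j}\to K^{i+1,j+2}=0
\]
shows that $\ukh^{i,j+2}(D)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}]
Let $D$ be an admissible diagram of the non-split link $L$. By Proposition~\ref{prop:lowest}, the lowest quantum grading of $\ukh(D)$ consists of one $\Z$, on the diagonal $s_A(D)$. By Lemmas~\ref{lem:bound} and~\ref{lem:drop}, the lowest nonzero diagonal is $s_A(D)-2$. This is conclusion (1) for $L$.

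By \eqref{eq:mirror}, the extremal $\Z$ of $L$ becomes the entire highest quantum grading of $\overline L$, with its bigrading negated. Also by \eqref{eq:mirror}, free summands on the diagonal $\delta$ move to $-\delta$, and torsion moves to $2-\delta$. Lemma~\ref{lem:bound} and parity show that torsion in $Kh(L)$ occurs only for $\delta\ge\delta_{\min}(L)+2$. Hence $\delta_{\max}(\overline L)=-\delta_{\min}(L)$, and conclusion (2) holds for $\overline L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
An $A$-Turaev genus one link is $A$-adequate or $A$-almost alternating by definition. So Lemma~\ref{lem:adm} gives an admissible diagram of $L$ in case (1), and of $\overline L$ in case (2). For the corollary, Proposition~\ref{prop:genusone} gives an admissible diagram of $L$ or $\overline L$. In each case, apply Theorem~\ref{thm:adm}.
\end{proof}

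\section{Examples}\label{sec:examples}

\begin{example}
The positive $(3,4)$ torus knot has an almost alternating diagram $D$ whose checkerboard graph is a square with sides of multiplicities $1,3,3,2$, the single edge being the dealternator \cite{DL20}. This diagram is admissible, with $s_A(D)=3$, $c_+=8$, and $c_-=1$. Section~\ref{sec:extremal} and \eqref{eq:shift} give $Kh^{*,j_{\min}}=Kh^{0,5}\cong\Z$ and $\delta_{\min}=-7$.
\end{example}

\begin{example}
Triangles cannot be allowed in Proposition~\ref{prop:lowest}. Change one crossing $e$ of the standard diagram of the negative trefoil. The result is a diagram $D$ of the unknot with $s_A(D)=2$, and $\Gamma(D,e)$ is a triangle. By \eqref{eq:shift}, $\ukh(D)$ begins in bigrading $(2,2)$ rather than $(1,0)$.
\end{example}

\end{document}
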